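\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\spr}[2]{\langle #1,#2\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of well-posedness and decay]{A short proof of well-posedness
and exponential decay for the Blackstock--Crighton--Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Brunnhuber and Kaltenbacher on global
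well-posedness and exponential decay of small solutions of the
Blackstock--Crighton--Westervelt equation.

Their higher order energy turns out to be equivalent to the squared phase space norm
of the acoustic pressure. The linear estimate in this norm comes from expanding one
square. A single contraction then yields global existence, regularity and decay at
once.

The same linear estimate also gives their local result for less regular data.
\end{abstract}

\maketitle

\section{Introduction}
Sound of large amplitude, such as the focused ultrasound used in medicine and
industry, is commonly described by the equations of Westervelt and Kuznetsov, which
are of second order in time. Keeping heat conduction as a separate mechanism leads to
models of third order in time and fourth order in space, which go back to Blackstock
(see \cite{Cri}). One of them is the Blackstock--Crighton--Westervelt equation for the
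acoustic velocity potential $\psi$. We study the problem
\begin{equation}\label{ibvp}
\begin{cases}
(a\Delta-\partial_t)(\psi_{tt}-c^2\Delta\psi-b\Delta\psi_t)=\sigma(\psi_t^2)_{tt}
 &\text{in }\Om\times(0,T),\\
(\psi,\psi_t,\psi_{tt})=(\psi_0,\psi_1,\psi_2)&\text{on }\Om\times\{t=0\},\\
\psi=\Delta\psi=0&\text{on }\partial\Om\times(0,T).
\end{cases}
\end{equation}
Here $a,b,c,\sigma$ are positive constants and $\Om\subset\R^d$, $d\le3$, is a smooth
bounded domain. The condition on $\Delta\psi$ is implicit in \cite{BK}, where both
factors are realized by means of the Dirichlet Laplacian. It is written out in
\cite{Bru} and \cite{BM}.

Brunnhuber and Kaltenbacher \cite{BK} showed that \eqref{ibvp} has a unique global
solution if a higher order energy $\Lambda$ is initially small, and that $\Lambda$
decays exponentially. They construct a local solution from regularity results for the
heat equation and the linearized Westervelt equation, derive a chain of energy
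estimates starting from those of \cite{KL}, and conclude by a barrier argument and an
integral inequality. Brunnhuber \cite{Bru}, who includes a gradient nonlinearity,
avoids the local step by inserting such energy estimates into a global fixed point
argument, and again uses a barrier argument for the decay. Brunnhuber and Meyer
\cite{BM}, following the work of Meyer and Wilke \cite{MW} on the Westervelt equation,
combine maximal $L^p$-regularity in exponentially weighted spaces with the implicit
function theorem. They allow inhomogeneous boundary data and any dimension. For $p=2$
their solution space has one time derivative fewer than the one belonging to
$\Lambda$. For the limit $a\to0$, periodic forcing and the whole space we refer to
\cite{KT}, \cite{CK} and \cite{CIP}, respectively.

Our proof of the global theorem of \cite{BK} rests on two observations. The first is
that the right unknown is $u=\psi_t$, which is the pressure up to a constant factor.
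It solves a closed equation whose three initial values are not tied to each other by
any compatibility relation. For small solutions $\Lambda^{1/2}$ is equivalent to the
norm of $(u,u_t,u_{tt})$ in $H^4\times H^3\times H^1$, so that one linear estimate is
all we need. The second is that this estimate becomes easy if the factorization in
\eqref{ibvp} is multiplied out. We square the third order equation for one Fourier
coefficient and integrate in time. For all but finitely many modes every resulting
integral has the right sign and size, and the remaining modes solve stable ordinary
differential equations.

The only outside facts used for the global theorem are the eigenfunction expansion and
elliptic regularity for the Dirichlet Laplacian, the embedding
$H^2(\Om)\hookrightarrow L^\infty(\Om)$ and Banach's fixed point theorem. We need no
semigroup, maximal regularity or interpolation theory, no result on the heat or the
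Westervelt equation, no continuation of local solutions and no separate argument for
the decay.

Several ingredients are known. The pressure formulation is standard in nonlinear
acoustics (cf.\ \cite{KL}, \cite{BM}). The idea of obtaining decay from a weight on
the half-line is taken from \cite{MW} and \cite{BM}. The statement of
Proposition~\ref{prop:lin} is essentially the case $p=2$ of the linear theory in
\cite{BM}; what we add is its direct proof and its application to the pressure. The
expansion of a square is used for the heat operator in \cite[Section 4]{BK}, and
quadratic forms like our $Q$ are classical in the stability theory of ordinary
differential equations (cf.\ \cite{WF}).

Section~\ref{sec:not} fixes the notation, and Section~\ref{sec:lin} contains the
linear estimate. In Section~\ref{sec:en} we bound the nonlinearity and compare
$\Lambda$ with the norm of the pressure.

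In Section~\ref{sec:nl} we prove the main result, Theorem~\ref{thm:global}, which
corresponds to \cite[Theorems 5.6 and 5.8]{BK}. We also recover the local result
\cite[Theorem 5.5]{BK}, although we do not need it.

Our statements contain a constant factor in the decay estimate and, in the local
result, a boundary condition on the data. Neither is displayed in the corresponding
statement of \cite{BK}. Appendix~\ref{app} shows that neither can be omitted.

\section{Notation and preliminaries}\label{sec:not}
Let $\A=-\Delta$ be the Dirichlet Laplacian, and let $(e_j)$ be an orthonormal basis
of $L^2(\Om)$ with $\A e_j=\mu_je_j$ and $0<\mu_1\le\mu_2\le\dots\to\infty$. We put
\begin{equation*}
V^s=\mathcal D(\A^{s/2}),\qquad |v|_s^2=\sum_j\mu_j^s\spr{v}{e_j}^2 .
\end{equation*}
Thus $V^0=L^2(\Om)$, $V^1=H^1_0(\Om)$ and $V^2=H^2(\Om)\cap H^1_0(\Om)$, while for
$s=3,4$ the space $V^s$ consists of all $v\in H^s(\Om)$ with $v=\Delta v=0$ on
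$\partial\Om$. In each case $|\cdot|_s$ is equivalent to the $H^s$-norm. Since $d\le3$,
\begin{equation}\label{emb}
V^2\hookrightarrow L^\infty(\Om).
\end{equation}
We fix a number $\om$ with
\begin{equation}\label{omega}
0<\om<\om_0:=\min\{a\mu_1,\;b\mu_1/2,\;c^2/b\}.
\end{equation}
The constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ depend only on
$\Om,a,b,c,\sigma,\om$.

With $L=(\partial_t+a\A)(\partial_t^2+b\A\partial_t+c^2\A)$, the equation in
\eqref{ibvp} becomes $L\psi=-\sigma(\psi_t^2)_{tt}$, that is,
\begin{equation}\label{eq:w}
w_{tt}+b\A w_t+c^2\A w=-\sigma(\psi_t^2)_{tt},\qquad w=\psi_t+a\A\psi.
\end{equation}
Equations involving $L$ are understood to hold after testing with each $e_j$. For the
solutions in Theorem~\ref{thm:global} this simply means that \eqref{eq:w} holds in
$L^2(0,T;L^2(\Om))$. The energy introduced in \cite{BK} is
\begin{equation}\label{Lambda}
\Lambda=\tfrac12\bigl(|\psi_{ttt}|_1^2+|\psi_{tt}|_2^2+|\psi_t|_2^2
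+|w_{tt}|_1^2+|w_t|_1^2+|w|_2^2\bigr).
\end{equation}
Its initial value involves $\psi_3=\psi_{ttt}(0)$, which has to be read off from the
equation.

\begin{definition}\label{def:comp}
We call $(\psi_0,\psi_1,\psi_2,\psi_3)\in V^2\times V^2\times V^2\times V^1$
\emph{compatible} if the elements $w_k=\psi_{k+1}+a\A\psi_k$, $k=0,1,2$, satisfy
\begin{equation}\label{comp}
w_2+b\A w_1+c^2\A w_0=-2\sigma(\psi_2^2+\psi_1\psi_3)
\end{equation}
after testing with each $e_j$. The energy of such a quadruple, possibly infinite, is
\eqref{Lambda} with $\psi_k$ and $w_k$ in place of $\partial_t^k\psi$ and
$\partial_t^kw$.
\end{definition}

\begin{notation}
For a time dependent function $u$ we set
\begin{align*}
N[u]&=|u|_4^2+|u_t|_3^2+|u_{tt}|_1^2,\\
D[u]&=|u|_4^2+|u_t|_4^2+|u_{tt}|_2^2+|u_{ttt}|_0^2 .
\end{align*}
For $0<T\le\infty$ we introduce the spaces
\begin{equation*}
Y_T=H^1(0,T;V^4)\cap H^2(0,T;V^2)\cap H^3(0,T;V^0),\qquad
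X_T=\{u:\E^{\om t}u\in Y_T\},
\end{equation*}
which coincide if $T<\infty$, and the norm
\begin{equation*}
\|u\|_{X_T}^2=\sup_{0\le t<T}\E^{2\om t}N[u](t)+\int_0^T\E^{2\om t}D[u](t)\,dt .
\end{equation*}
\end{notation}

In $N$ and $D$, lower time derivatives carry spatial norms at least as strong as
higher ones. The product rule, applied with $\E^{\om t}$ and $\E^{-\om t}$, therefore
gives
\begin{equation}\label{weight}
N[\E^{\om t}u]\simeq\E^{2\om t}N[u],\qquad D[\E^{\om t}u]\simeq\E^{2\om t}D[u].
\end{equation}

\begin{lemma}\label{lem:trace}
If $v\in Y_T$, then $(v,v_t,v_{tt})$ is continuous on the closure of $(0,T)$ in $\R$
with values in $V^4\times V^3\times V^1$, and
$\sup N[v]\lesssim(1+1/T)\int_0^TD[v]\,dt$.
\end{lemma}
\begin{proof}
For a single mode $v=y(t)e_j$ and $\mu=\mu_j$ we have $N[v]\lesssim D[v]$ and
\begin{equation*}
|N[v]'|=2|\mu^4yy'+\mu^3y'y''+\mu y''y'''|\le2D[v].
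\end{equation*}
Hence $\sup N[v]\le\inf N[v]+2\int_0^TD[v]\,dt$, which gives the estimate in this
case. Summing over $j$ gives it in general. Applied to the tails of the eigenfunction
expansion, it shows uniform convergence and thus continuity.
\end{proof}

It follows that $X_T$ is a Banach space. Moreover, for $u\in X_T$ the function
$t\mapsto\|u\|_{X_t}$ is continuous on $(0,T)$ and tends to $N[u](0)^{1/2}$ as
$t\downarrow0$.

\section{The linear problem}\label{sec:lin}
We consider
\begin{equation}\label{lin}
Lu=f,\qquad(u,u_t,u_{tt})(0)=(u_0,u_1,u_2).
\end{equation}
Each coefficient $\spr{u}{e_j}$ is uniquely determined by a linear ordinary
differential equation. Its characteristic polynomial is
\begin{equation*}
P_\mu(s)=(s+a\mu)(s^2+b\mu s+c^2\mu),\qquad\mu=\mu_j .
\end{equation*}
All roots of $P_\mu$ have real part at most $-\om_0$. Indeed, the first factor
vanishes at $-a\mu$. A nonreal root of the second factor has real part $-b\mu/2$, and
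a real root satisfies $bs+c^2=-s^2/\mu\le0$.

\begin{proposition}\label{prop:lin}
Let $0<T\le\infty$, $(u_0,u_1,u_2)\in V^4\times V^3\times V^1$ and
$\E^{\om t}f\in L^2(0,T;V^0)$. Then \eqref{lin} has a unique solution $u\in X_T$, and
\begin{equation}\label{est:lin}
\|u\|_{X_T}\le K\bigl(N[u](0)^{1/2}+\|\E^{\om t}f\|_{L^2(0,T;V^0)}\bigr)
\end{equation}
with a constant $K$ independent of $T$ and of the data.
\end{proposition}
\begin{proof}
Extending $f$ by zero, we may assume $T=\infty$. Fix $j$ and put $\mu=\mu_j$,
$y=\E^{\om t}\spr{u}{e_j}$ and $g=\E^{\om t}\spr{f}{e_j}$. Then
\begin{equation}\label{ode}
y'''+py''+qy'+ry=g,
\end{equation}
where $s^3+ps^2+qs+r=P_\mu(s-\om)$. Multiplying out, we find
\begin{equation}\label{pqr}
p=(a+b)\mu+O(1),\quad q=ab\mu^2+O(\mu),\quad r=a(c^2-b\om)\mu^2+O(\mu).
\end{equation}
Let $n_0=\mu^4y(0)^2+\mu^3y'(0)^2+\mu y''(0)^2$. It suffices to prove
\begin{equation}\label{est:mode}
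\int_0^\infty\bigl\{(y''')^2+\mu^2(y'')^2+\mu^4(y')^2+\mu^4y^2\bigr\}\,dt
\le C\Bigl(n_0+\int_0^\infty g^2\,dt\Bigr)
\end{equation}
with $C$ independent of $j$. Indeed, summation over $j$ then shows that the expansion
of $\E^{\om t}u$ converges in $Y_\infty$, and \eqref{est:lin} follows from
Lemma~\ref{lem:trace} and \eqref{weight}.

The characteristic roots of \eqref{ode} have real part at most $\om-\om_0<0$, so the
fundamental matrix decays exponentially. Variation of constants and Young's
convolution inequality bound $y,y',y''$ in $L^2(0,\infty)$, and \eqref{ode} then
bounds $y'''$. Thus $y\in H^3(0,\infty)$, and \eqref{est:mode} holds with a constant
depending on $j$. This takes care of any finite number of modes, so we may assume that
$\mu$ is large.

Squaring \eqref{ode} gives the identity
\begin{equation}\label{square}
g^2=(y''')^2+(p^2-2q)(y'')^2+(q^2-2pr)(y')^2+r^2y^2+Q',
\end{equation}
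where
\begin{equation*}
Q=p(y'')^2+2q\,y'y''+2r\,yy''+(pq-r)(y')^2+2pr\,yy'+qr\,y^2 .
\end{equation*}
By \eqref{pqr},
\begin{align*}
p^2-2q&=(a^2+b^2)\mu^2+O(\mu),\\
q^2-2pr&=a^2b^2\mu^4+O(\mu^3),\\
r^2&=a^2(c^2-b\om)^2\mu^4+O(\mu^3),
\end{align*}
and the three leading coefficients are positive. Also by \eqref{pqr}, $Q$ is a
quadratic form in $(\mu^2y,\mu^{3/2}y',\mu^{1/2}y'')$ with coefficients $O(1)$, so
that $|Q(0)|\lesssim n_0$. Finally, $Q(t)\to0$ as $t\to\infty$ because
$y\in H^3(0,\infty)$. Integrating \eqref{square} over $(0,\infty)$ therefore yields
\eqref{est:mode} with one constant for all large $\mu$.
\end{proof}

\section{Energy estimates}\label{sec:en}
We need two consequences of the embedding \eqref{emb}. The first one controls the
nonlinearity.

\begin{lemma}\label{lem:prod}
There is $\beta>0$, independent of $T\in(0,\infty]$, such that
\begin{equation*}
\|\E^{\om t}\sigma(uv)_{ttt}\|_{L^2(0,T;V^0)}\le\beta\|u\|_{X_T}\|v\|_{X_T}
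\qquad\text{for all }u,v\in X_T.
\end{equation*}
\end{lemma}
\begin{proof}
Multiplication maps $L^2(\Om)\times L^2(\Om)$ boundedly to $L^1(\Om)$, so
\begin{equation}\label{leibniz}
(uv)_{ttt}=uv_{ttt}+3u_tv_{tt}+3u_{tt}v_t+u_{ttt}v
\end{equation}
holds with values in $L^1(\Om)$. In each product one factor carries at most one time
derivative. By \eqref{emb}, its norm in $L^\infty(\Om\times(0,T))$ is controlled by
the supremum in the $X_T$-norm. The other factor, multiplied by $\E^{\om t}$, is
controlled in $L^2(0,T;V^0)$ by the integral in the $X_T$-norm.
\end{proof}

The second one says that $\Lambda\simeq N[\psi_t]$ for small solutions.

\begin{lemma}\label{lem:equiv}
Let $(\psi_0,\psi_1,\psi_2,\psi_3)$ be compatible. Let $\ell\in[0,\infty]$ be the
square root of its energy, and let
$n=(|\psi_1|_4^2+|\psi_2|_3^2+|\psi_3|_1^2)^{1/2}\in[0,\infty]$. Then
\begin{equation*}
n\lesssim\ell+\ell^2\qquad\text{and}\qquad\ell\lesssim n+n^2 .
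\end{equation*}
\end{lemma}
\begin{proof}
By \eqref{emb}, the right-hand side $g$ of \eqref{comp} satisfies
$|g|_0\lesssim|\psi_2|_2^2+|\psi_1|_2|\psi_3|_0\lesssim\min\{\ell,n\}^2$.
From \eqref{comp} and the definition of $w_1,w_2$ we obtain
\begin{gather*}
b|w_1|_2\le|g|_0+|w_2|_0+c^2|w_0|_2\lesssim\ell+\ell^2,\\
a|\psi_1|_4\le|w_1|_2+|\psi_2|_2,\qquad a|\psi_2|_3\le|w_2|_1+|\psi_3|_1,
\end{gather*}
which proves the first inequality. Conversely, $|w_1|_2+|w_2|_1\lesssim n$ by
definition, and then \eqref{comp} gives
$c^2|w_0|_2\le|g|_0+|w_2|_0+b|w_1|_2\lesssim n+n^2$. Since also
$|\psi_3|_1+|\psi_2|_2+|\psi_1|_2\lesssim n$, the second inequality follows.
\end{proof}

\section{Well-posedness of the nonlinear problem}\label{sec:nl}
\subsection{The equation for the pressure}
Differentiating $L\psi=-\sigma(\psi_t^2)_{tt}$ in time, we obtain for $u=\psi_t$ the
problem
\begin{equation}\label{pressure}
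Lu=-\sigma(u^2)_{ttt},\qquad(u,u_t,u_{tt})(0)=(\psi_1,\psi_2,\psi_3).
\end{equation}

\begin{proposition}\label{prop:pressure}
Suppose
$\varepsilon:=(|\psi_1|_4^2+|\psi_2|_3^2+|\psi_3|_1^2)^{1/2}\le(8K^2\beta)^{-1}$.
Then \eqref{pressure} has a solution $u\in X_\infty$ with
$\|u\|_{X_\infty}\le2K\varepsilon$. For every $T>0$ it is the only solution in $X_T$.
\end{proposition}
\begin{proof}
Put $R=2K\varepsilon$, so that $K\beta R\le\frac14$. For $v\in X_\infty$ let $\cT v$
solve \eqref{lin} with $f=-\sigma(v^2)_{ttt}$ and initial values
$(\psi_1,\psi_2,\psi_3)$. If $v,\tilde v$ lie in the closed ball of radius $R$ about
$0$ in $X_\infty$, then Proposition~\ref{prop:lin} and Lemma~\ref{lem:prod} give
\begin{gather*}
\|\cT v\|_{X_\infty}\le K\varepsilon+K\beta R^2\le R,\\
\|\cT v-\cT\tilde v\|_{X_\infty}
\le K\beta\|v+\tilde v\|_{X_\infty}\|v-\tilde v\|_{X_\infty}
\le\tfrac12\|v-\tilde v\|_{X_\infty}.
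\end{gather*}
Hence $\cT$ has a fixed point $u$ in this ball.

Let $u+z\in X_T$ be another solution, of any size. Then $z$ has zero initial values
and $Lz=-\sigma((2u+z)z)_{ttt}$. The same two estimates on $(0,t)$ show that
$m(t)=\|z\|_{X_t}$ satisfies
\begin{equation*}
m\le K\beta(2R+m)m\le\tfrac12m+K\beta m^2 .
\end{equation*}
So for each $t$ either $m(t)=0$ or $m(t)\ge(2K\beta)^{-1}$. As $m$ is continuous and
tends to $0$ as $t\downarrow0$, it vanishes identically.
\end{proof}

\subsection{Global well-posedness and exponential decay}
It remains to return from the pressure to the potential.

\begin{theorem}\label{thm:global}
For every $\om$ as in \eqref{omega} there are $\rho,M>0$ with the following property.
Let $(\psi_0,\psi_1,\psi_2,\psi_3)$ be compatible with energy $\Lambda(0)\le\rho$.
Then for every finite $T>0$ problem \eqref{ibvp} has exactly one solution such that
\begin{equation}\label{class}
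\begin{aligned}
\psi\in{}&C^2([0,T];V^2)\cap C^3([0,T];V^1)\cap H^2(0,T;H^3(\Om)\cap V^1)\\
&\cap H^3(0,T;V^2)\cap H^4(0,T;V^0),\\
w\in{}&C([0,T];V^2)\cap C^2([0,T];V^1)\cap H^1(0,T;V^2)\\
&\cap H^2(0,T;V^1)\cap H^3(0,T;V^0),
\end{aligned}
\end{equation}
where $w=\psi_t-a\Delta\psi$. The resulting global solution satisfies
\begin{equation}\label{decay}
\Lambda(t)\le M\E^{-2\om t}\Lambda(0)\qquad\text{for all }t\ge0.
\end{equation}
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:equiv} and \eqref{emb} we can choose $\rho\le1$ so small that
Proposition~\ref{prop:pressure} applies, with $\varepsilon^2\lesssim\Lambda(0)$, and
that $2\sigma\|\psi_1\|_{L^\infty(\Om)}<1$. Let $u$ be the solution of
\eqref{pressure} and put
\begin{equation*}
\psi(t)=\psi_0+\int_0^tu(\tau)\,d\tau .
\end{equation*}

\smallskip\noindent\textbf{Step 1.} $\psi$ is a solution and satisfies \eqref{class}.

Each coefficient of $L\psi+\sigma(\psi_t^2)_{tt}$ is locally absolutely continuous.
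Its derivative vanishes by \eqref{pressure}, and its initial value vanishes by
\eqref{comp}. Hence $\psi$ solves \eqref{ibvp}. From $a\A\psi_0=w_0-\psi_1\in V^2$ we
get $\psi_0\in V^4$. Together with $u\in Y_T$ and Lemma~\ref{lem:trace} this yields
\begin{align*}
\psi\in{}&H^2(0,T;V^4)\cap H^3(0,T;V^2)\cap H^4(0,T;V^0)\\
&\cap C^2([0,T];V^3)\cap C^3([0,T];V^1).
\end{align*}
Consequently $w\in H^2(0,T;V^2)\cap H^3(0,T;V^0)\cap C^2([0,T];V^1)$, and
\eqref{class} follows.

\smallskip\noindent\textbf{Step 2.} $\psi$ satisfies \eqref{decay}.

By the definition of the norm, $N[u](t)\le4K^2\varepsilon^2\E^{-2\om t}\lesssim1$. By
Step~1, the quadruple $(\psi,\psi_t,\psi_{tt},\psi_{ttt})(t)$ is compatible for every
$t\ge0$. Lemma~\ref{lem:equiv} therefore gives
\begin{equation*}
\Lambda(t)\lesssim N[u](t)+N[u](t)^2\lesssim\varepsilon^2\E^{-2\om t}
\lesssim\E^{-2\om t}\Lambda(0).
\end{equation*}

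\smallskip\noindent\textbf{Step 3.} $\psi$ is unique.

Let $\tilde\psi$, with $\tilde w=\tilde\psi_t+a\A\tilde\psi$, be any solution in the
class \eqref{class}. Then $\tilde u=\tilde\psi_t$ lies in
$H^2(0,T;V^2)\cap H^3(0,T;V^0)$, so $(\tilde u^2)_{tt}\in H^1(0,T;V^0)$ by the product
rule and \eqref{emb}. Now \eqref{eq:w} and \eqref{class} give
$\A\tilde w_t\in H^1(0,T;V^0)$, whence
$a\A\tilde u=\tilde w_t-\tilde u_t\in H^1(0,T;V^2)$. Thus $\tilde u\in X_T$.
Evaluating \eqref{eq:w} at $t=0$ and subtracting \eqref{comp}, we find
\begin{equation*}
(1+2\sigma\psi_1)(\tilde u_{tt}(0)-\psi_3)=0,
\end{equation*}
so $\tilde u_{tt}(0)=\psi_3$. Hence $\tilde u$ solves \eqref{pressure}.
Proposition~\ref{prop:pressure} gives $\tilde u=u$, and so $\tilde\psi=\psi$.
\end{proof}

\begin{remark}
If $\Lambda(0)\le\rho'\le\rho$, then \eqref{decay} gives $\Lambda(t)\le M\rho'$ for
all $t$. This is the uniform bound of \cite[Theorem 5.6]{BK}. The second form of the
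smallness condition in that theorem is covered as well, since for data of finite
energy $\Lambda(0)^{1/2}$ is equivalent to
\begin{equation*}
\|\psi_1\|_{H^2}+\|\psi_2\|_{H^2}+\|\psi_3\|_{H^1}
+\|w_0\|_{H^2}+\|w_1\|_{H^1}+\|w_2\|_{H^1}.
\end{equation*}
\end{remark}

\subsection{Local well-posedness}
Proposition~\ref{prop:lin} also handles the less regular data of
\cite[Theorem 5.5]{BK}. For $T<\infty$ we put
\begin{gather*}
\cV=C^1([0,T];V^2)\cap C^2([0,T];V^0)\cap H^2(0,T;V^1)\cap H^3(0,T;V^0),\\
z_0=\psi_2+b\A\psi_1+c^2\A\psi_0,\qquad
\kappa=|\psi_0|_2+|\psi_1|_2+|\psi_2|_1+|z_0|_1 .
\end{gather*}
In \cite{BK} the hypothesis $\psi_0,\psi_1\in H^3(\Om)\cap H^1_0(\Om)$ is imposed in
order to have $z_0\in H^1_0(\Om)$, the vanishing of $z_0$ on the boundary being
understood. In that situation
$\kappa\lesssim\|\psi_0\|_{H^3}+\|\psi_1\|_{H^3}+\|\psi_2\|_{H^1}$.

\begin{theorem}\label{thm:local}
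For every finite $T>0$ and every sufficiently small $\bar m>0$ there is $\kappa_T>0$
such that, if $\kappa\le\kappa_T$, problem \eqref{ibvp} has exactly one solution
$\psi\in\cV$ with $\|\psi\|_\cV\le\bar m$.
\end{theorem}
\begin{proof}
Let $h$ solve $Lh=0$, mode by mode, with initial values $(\psi_0,\psi_1,\psi_2)$. Then
$\A^{-1}h_t$ solves the same equation with initial values
\begin{equation*}
(\A^{-1}\psi_1,\ \A^{-1}\psi_2,\ -az_0-b\psi_2-c^2\psi_1)\in V^4\times V^3\times V^1 .
\end{equation*}
Proposition~\ref{prop:lin} gives $\|\A^{-1}h_t\|_{X_T}\lesssim\kappa$. Hence $h$
belongs to $H^2(0,T;V^2)\cap H^3(0,T;V^0)\hookrightarrow\cV$, and
$\|h\|_\cV\le C_T\kappa$.

For $\varphi,\chi\in\cV$ let $\B(\varphi,\chi)$ solve \eqref{lin} with zero initial
values and
\begin{equation*}
f=-\sigma(\varphi_t\chi_t)_{tt}
=-\sigma(\varphi_t\chi_{ttt}+2\varphi_{tt}\chi_{tt}+\varphi_{ttt}\chi_t).
\end{equation*}
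On the cylinder $\Om\times(0,T)$, whose dimension is at most $4$, we have
$\varphi_t,\chi_t\in L^\infty$ by \eqref{emb} and
$\varphi_{tt},\chi_{tt}\in H^1\hookrightarrow L^4$ by Sobolev's embedding. Therefore
$\|f\|_{L^2(0,T;V^0)}\le C_T\|\varphi\|_\cV\|\chi\|_\cV$. Since
$X_T\hookrightarrow\cV$, Proposition~\ref{prop:lin} yields
$\|\B(\varphi,\chi)\|_\cV\le\gamma_T\|\varphi\|_\cV\|\chi\|_\cV$ for some $\gamma_T>0$.

Problem \eqref{ibvp} is equivalent to $\psi=h+\B(\psi,\psi)$. If
$\gamma_T\bar m\le\frac14$ and $C_T\kappa_T\le\bar m/2$, the right-hand side maps the
ball $\|\psi\|_\cV\le\bar m$ into itself with Lipschitz constant at most $\frac12$. It
thus has exactly one fixed point there.
\end{proof}

\appendix
\section{On the formulation of the results}\label{app}
The following two facts are not used above. They show that nothing has been lost in
our formulation of the theorems of \cite{BK}.

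The decay estimate in \cite[Theorem 5.8]{BK} is printed without a constant in front of
the exponential. In general such a constant is needed, whatever the rate.

\begin{proposition}
Let $\Om=(0,\pi)$, $a=b=1$ and $c=2$. There are compatible data of arbitrarily small
energy for which $\Lambda(t)>\Lambda(0)$ at some time $t>0$.
\end{proposition}
\begin{proof}
Here $\mu_1=1$ and $P_1(s)=s^3+2s^2+5s+4$. The data
\begin{equation*}
(\psi_0,\psi_1,\psi_2,\psi_3)
=(-\delta e_1,\ 0,\ 4\delta e_1,\ -4\delta e_1-32\sigma\delta^2e_1^2)
\end{equation*}
are compatible and have energy $O(\delta^2)$ as $\delta\downarrow0$. Let $y$ solve
$y'''+2y''+5y'+4y=0$ with $(y,y',y'')(0)=(-1,0,4)$, and put $\eta=y'+y$. Then
\begin{equation*}
(y''',y'''')(0)=(-4,-12),\qquad(\eta,\eta',\eta'',\eta''')(0)=(-1,4,0,-16).
\end{equation*}
By Proposition~\ref{prop:pressure} and Lemma~\ref{lem:prod}, the difference
$\psi_t-\delta y'e_1$ solves \eqref{lin} with initial values and right-hand side of
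size $O(\delta^2)$. By \eqref{est:lin} it is $O(\delta^2)$ in $X_\infty$. Hence, for
each fixed $t\ge0$, $\delta^{-2}\Lambda(t)$ converges to $\Lambda_*(t)$, where
\begin{equation*}
\Lambda_*=\tfrac12\bigl((y''')^2+(y'')^2+(y')^2+(\eta'')^2+(\eta')^2+\eta^2\bigr).
\end{equation*}
Since $\Lambda_*'(0)=48-16-4=28>0$, the claim follows.
\end{proof}

The condition on $z_0$ in Theorem~\ref{thm:local}, which the proof in \cite{BK} also
uses, is necessary.

\begin{proposition}
If \eqref{ibvp} has a solution $\psi\in\cV$, then $z_0\in H^1_0(\Om)$.
\end{proposition}
\begin{proof}
The function $h=\psi-\B(\psi,\psi)\in\cV$ solves $Lh=0$ with the same initial values
as $\psi$. With $\mu=\mu_j$, $\zeta=\spr{z_0}{e_j}$ and $y=\spr{h_{ttt}}{e_j}$ we
therefore have
\begin{equation*}
y''+b\mu y'+c^2\mu y=-(a\mu)^3\zeta\,\E^{-a\mu t}.
\end{equation*}
Fix a nonnegative $\phi\in C_c^\infty(0,\mu_1T)$, $\phi\ne0$. Multiplying by
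$\phi(\mu t)$, integrating by parts and using the Cauchy--Schwarz inequality, we get
$\mu^2|\zeta|\le C_T\mu^{3/2}\|y\|_{L^2(0,T)}$ with $C_T$ independent of $j$. We
divide by $\mu^{3/2}$, square and sum over $j$ to obtain
$|z_0|_1\le C_T\|h_{ttt}\|_{L^2(0,T;V^0)}<\infty$.
\end{proof}

\end{document}
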